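# A short proof of the sharp Gumbel rates for radial Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Meng found the exact rate at which the spectral radius and the rightmost particle of a radial $\beta=2$ Coulomb gas approach the Gumbel law. We give a short, self-contained proof that treats both statistics together and adds an explicit remainder. It uses a comparison of two Gram matrices, one geometric series and one endpoint integral. The same computation gives their large and moderate deviation asymptotics.

## 1. The theorem

Let $(\sigma_1,\dots,\sigma_n)\in\mathbb C^n$ have probability density
$$
\frac1{Z_n}\prod_{j}e^{-nV(|z_j|)}\prod_{j<k}|z_j-z_k|^2 .
$$
We use the hypotheses of Ma and Meng [10].

* **(H1)** $V\in C^3(0,\infty)$.
* **(H2)** For each $u\in[0,2)$, the equation $rV'(r)=2-u$ has a unique solution $t_u>0$.
* **(H3)** For each $u\in[0,2)$, the function $V(r)-(2-u)\log r$ has a unique global minimizer.

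Put
$$
\alpha=V''(t_0)+2/t_0^2,\qquad N=n\alpha t_0^2,\qquad L=\log n,\qquad G(t)=e^{-e^{-t}} .
$$
We label the two statistics by $p\in\{0,\frac12\}$:
$$
\begin{aligned}
M_0&=\max_j|\sigma_j|, & \gamma_0&=\log\frac{N}{8\pi L^2}, & \kappa_0&=2,\\
M_{1/2}&=\max_j\operatorname{Re}\sigma_j,\quad & \gamma_{1/2}&=\frac12\log\frac{N}{8\pi^4L^5},\quad & \kappa_{1/2}&=\frac{25}4 .
\end{aligned}
$$
The normalized statistics are
$$
X_p=\sqrt{\alpha n\gamma_p}\,\Bigl(M_p-t_0-\sqrt{\gamma_p/(\alpha n)}\Bigr).
$$

These definitions presuppose that $Z_n<\infty$ for large $n$ and that $\alpha>0$, so we take both as part of the setting. (In [10], $\alpha>0$ is said to follow from (H1)–(H3). The example $V(r)=2\log r+(\log r)^4$ shows that it does not, but when $\alpha=0$ the variables $X_p$ are undefined.)

**Theorem 1.** *For $p\in\{0,\frac12\}$, as $n\to\infty$,*
$$
\sup_{t\in\mathbb R}\bigl|\mathbb P(X_p\le t)-G(t)\bigr|=\frac{\kappa_p\log\log n}{e\log n}+O\Bigl(\frac1{\log n}\Bigr).
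$$

This contains the main theorem of [10], Theorem 1 there, which asserts asymptotic equivalence to the first term.

### Previous results

The Gumbel limit of the spectral radius is due to Rider [12] for the Ginibre ensemble $V(r)=r^2$. Chafaï and Péché [3] and Ebrahimi and Zohren [5] extended it to general radial potentials.

The Gumbel limit of the rightmost Ginibre eigenvalue is due to Bender [2]. Cipolloni, Erdős, Schröder and Xu [4] gave a short proof, with error $O((\log\log n)^2/\log n)$ at fixed $t$. The exact rates for the Ginibre ensemble were found by Ma and Meng [9] and by Hu and Ma [7].

For general $V$, the only proof I know is that of [10]. Like [13] and [4], it compares a Fredholm determinant with the exponential of minus a trace, and controls the error by a Hilbert–Schmidt norm. The later paper [11], on truncated unitary matrices, follows the same scheme.

### What is new

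The proof below replaces both main estimates of [10].

1. **No off-diagonal entry is estimated.** The Hilbert–Schmidt bound in [10] splits a double sum into four regions and uses cancellation in angular integrals. We observe instead that a half-plane lies in the exterior of a disc. Its Gram matrix is therefore dominated by a diagonal matrix, and this suffices.

2. **We sum before we integrate.** The trace in [10] is computed term by term, separately for the two statistics. That requires a moving saddle point, three families of Laplace asymptotics, and a stochastic monotonicity lemma to truncate the sum. Here one Gaussian comparison and convexity reduce the radial density to a geometric series. One integral then handles both statistics.

The outcome is a single formula. Define
$$
w(x)=V(t_0e^x)-V(t_0)-2x,\qquad
\phi(x)=\sqrt{\frac N{2\pi}}\;e^{-nw(x)},\qquad
\varepsilon(x)=\frac1{\sqrt n}+\frac1{nx^2}.
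$$

**Theorem 2.** *Fix $S>0$. There is a constant $K$ such that, for large $n$ and uniformly in $K/\sqrt n\le s\le S$,*
$$
-\log\mathbb P(M_p\le t_0e^s)=\frac{\phi(s)}{(2\pi)^p\,(1-e^{-2s})\,(nw'(s))^{1+p}}\,\bigl(1+O(\varepsilon(s))\bigr).
\tag{1}
$$

Several ingredients are classical. The diagonal structure on rotation-invariant sets underlies Kostlan's observation [8]. The expression of a gap probability through the eigenvalues of the restricted kernel is standard [6], as is the monotonicity of Gram matrices in the domain. Formula (10) below is a radial, diagonal form of the Szegő-type asymptotics of Ameur and Cronvall [1]. Polar coordinates for the half-plane also appear in [10, 11]. We do not rely on any result from these papers.

## 2. Proof of Theorem 2

Throughout, $n$ is large. The positive constants $c,C$ and all implied constants depend only on $V$ and $S$. We use twice the inequality
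$$
|e^{-a}-e^{-b}|\le|a-b|\,e^{-\min(a,b)} .
\tag{2}
$$

### Setup

Expanding the Vandermonde determinant and integrating first over the angles gives
$$
Z_n=n!\prod_{j=0}^{n-1}\int_{\mathbb C}|z|^{2j}e^{-nV(|z|)}\,d^2z .
$$
So each factor is finite. For $0\le k<n$, let $f_k$ be $z^{n-1-k}e^{-nV(|z|)/2}$ normalized in $L^2(\mathbb C)$. These functions are orthonormal. Under the probability measure $|f_k|^2d^2z$, the argument of $z$ is uniform and independent of $x=\log(|z|/t_0)$, and $x$ has density
$$
q_k(x)=\frac{\phi(x)e^{-2kx}}{h(k)},\qquad h(k)=\int_{\mathbb R}\phi(x)e^{-2kx}\,dx .
$$
Write $\rho=\sum_{k=0}^{n-1}q_k$.

We need three facts about $w$. It is $C^3$, with $w(0)=w'(0)=0$ and $w''(0)=\alpha t_0^2=N/n$. By (H2) and (H3) with $u=0$, its only critical point is $0$, and this is its global minimum. Thus $w'(x)/x$ extends to a positive continuous function on $\mathbb R$, and
$$
c\le w'(x)/x\le C\qquad(0<|x|\le S+1).
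\tag{3}
$$
By (H3) with $u=1$, the function $w(x)+x$ is bounded below. Since $w(x)\ge c$ for $|x|\ge1$, this gives
$$
-x\le Cw(x)\qquad(|x|\ge1).
\tag{4}
$$
Finally, fix $n_0$ with $Z_{n_0}<\infty$, so that $\int e^{-n_0w}<\infty$. For $\nu\ge n_0$ and $0\le s\le S$,
$$
\int_{|x|\ge1}e^{-\nu w(x)}dx+\int_1^\infty e^{-\nu(w(s+v)-w(s))}dv\le Ce^{-c\nu}.
\tag{5}
$$
Indeed, both integrals are bounded at $\nu=n_0$. On their respective domains, $w(x)\ge c$ and $w(s+v)-w(s)\ge c$, by (3) and monotonicity.

### Step 1. Comparison of Gram matrices

For a Borel set $B\subset\mathbb C$, let $T_B=\bigl(\int_B\overline{f_j}f_k\bigr)_{0\le j,k<n}$. Then
$$
\xi^*T_B\,\xi=\int_B\Bigl|\sum_k\xi_kf_k\Bigr|^2\qquad(\xi\in\mathbb C^n),
$$
so $T_B$ is positive semidefinite and increases with $B$.

The gas has density $|\det(f_k(z_j))|^2/n!$. Expanding the two determinants and integrating over $(\mathbb C\setminus B)^n$, which is Andréief's identity, gives
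$$
\mathbb P(\text{no }\sigma_j\text{ lies in }B)=\det T_{\mathbb C\setminus B}=\det(I-T_B).
$$

Take $A_0=\{|z|>t_0e^s\}$ and $A_{1/2}=\{\operatorname{Re}z>t_0e^s\}$. Since $A_p\subset A_0$, rotation invariance gives
$$
0\le T_{A_p}\le T_{A_0}=\operatorname{diag}\Bigl(\int_s^\infty q_k\Bigr)_{0\le k<n}.
$$
Every eigenvalue $\mu$ of $T_{A_p}$ therefore lies in $[0,\lambda]$, where $\lambda=\max_k\int_s^\infty q_k<1$. Summing $\mu\le-\log(1-\mu)\le\mu/(1-\lambda)$ over the eigenvalues, we obtain
$$
\operatorname{Tr}T_{A_p}\le-\log\mathbb P(M_p\le t_0e^s)\le\frac{\operatorname{Tr}T_{A_p}}{1-\lambda}.
\tag{6}
$$

### Step 2. The geometric series

Let $g(x)=\sqrt{N/(2\pi)}\,e^{-Nx^2/2}$. We claim that, uniformly for real $k\in[0,\sqrt N]$,
$$
\int_{\mathbb R}|\phi(x)-g(x)|\,e^{-2kx}\,dx=O(n^{-1/2}).
\tag{7}
$$
On $|x|\le1$, Taylor's formula, (2) and (3) bound the integrand by $Cn^{3/2}|x|^3e^{-cnx^2+2\sqrt N|x|}$. Rescaling $x$ by $\sqrt n$ shows that this has integral $O(n^{-1/2})$. On $|x|\ge1$, (4) gives $-2kx\le nw(x)/2$, so the contribution of $\phi$ is exponentially small by (5). The contribution of the Gaussian $g$ there is also exponentially small. This proves (7).

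By (7), $h(k)=e^{2k^2/N}+O(n^{-1/2})$ for $0\le k\le\sqrt N$. In particular $h(\sqrt N)>\max\{h(0),1\}$. Since $h$ is convex, for $k\ge\sqrt N$ we get $h(k)\ge1$, and hence $|1/h(k)-1|\le1\le k^2/N$. So for all $0\le k<n$,
$$
\frac1{h(k)}\le2
\qquad\text{and}\qquad
\frac1{h(k)}=1+O\Bigl(\frac1{\sqrt n}+\frac{k^2}n\Bigr).
\tag{8}
$$

The first bound in (8), together with (7) at $k=0$ and Chebyshev's inequality, gives
$$
\lambda\le2\int_s^\infty\phi\le2\int_s^\infty g+O(n^{-1/2})=O(\varepsilon(s)).
\tag{9}
$$
Choose $K$ so that $\lambda\le\frac12$ whenever $s\ge K/\sqrt n$.

Now multiply the second relation in (8) by $\phi(x)e^{-2kx}$ and sum over $k$. The sum on the right may be extended to all $k\ge0$, because $0=1+O(k^2/n)$ for $k\ge n$. For $x>0$,
$$
\frac{\sum_{k\ge0}k^2e^{-2kx}}{\sum_{k\ge0}e^{-2kx}}=\frac{1+e^{-2x}}{4\sinh^2x}\le\frac1{2x^2}.
$$
Therefore, uniformly for all $x>0$,
$$
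\rho(x)=\frac{\phi(x)}{1-e^{-2x}}\bigl(1+O(\varepsilon(x))\bigr).
\tag{10}
$$

### Step 3. The trace

For $v>0$, let $\theta_p(v)$ be the fraction of the circle $|z|=t_0e^{s+v}$ that lies in $A_p$. Thus $\theta_0=1$ and $\theta_{1/2}(v)=\pi^{-1}\arccos(e^{-v})$. On $(0,1]$,
$$
\theta_p(v)=b_pv^p(1+O(v)),\qquad b_0=1,\quad b_{1/2}=\sqrt2/\pi .
$$
This explains the label $p$. In both cases $b_p\Gamma(1+p)=(2\pi)^{-p}$.

Since $\varepsilon$ is decreasing, (10) gives
$$
\operatorname{Tr}T_{A_p}=\int_0^\infty\theta_p(v)\rho(s+v)\,dv=\frac{\phi(s)}{1-e^{-2s}}\,J\,\bigl(1+O(\varepsilon(s))\bigr),
\tag{11}
$$
where
$$
J=\int_0^\infty\theta_p(v)R(v)\,e^{-n(w(s+v)-w(s))}\,dv,\qquad R(v)=\frac{1-e^{-2s}}{1-e^{-2(s+v)}} .
$$
The function $1-e^{-2x}$ is increasing, concave and zero at $0$, so $s/(s+v)\le R(v)\le1$. By (5), the range $v\ge1$ contributes $O(e^{-cn})$ to $J$.

Let $0<v\le1$, and put $m=nw'(s)$, so that $m\asymp ns$ by (3). Since $s\le S$, we have $\theta_p(v)R(v)=b_pv^p(1+O(v/s))$. The quantities $n(w(s+v)-w(s))$ and $mv$ differ by $O(nv^2)$, and both are at least $cmv$ by (3). By (2), the integrand of $J$ is therefore
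$$
b_pv^pe^{-mv}+O\bigl(v^p\,(v/s+nv^2)\,e^{-cmv}\bigr).
$$
We may integrate this expression over all of $(0,\infty)$, because for $v\ge1$ the main term is itself bounded by the error term. We obtain
$$
J=\frac{b_p\Gamma(1+p)}{m^{1+p}}\Bigl(1+O\Bigl(\frac1{ms}+\frac n{m^2}\Bigr)\Bigr)+O(e^{-cn})
=\frac{1+O(\varepsilon(s))}{(2\pi)^p\,m^{1+p}} .
$$
The last step uses $m\asymp ns$ and $m^{-1-p}\varepsilon(s)\ge cn^{-2}$. Together with (6), (9) and (11), this proves (1). $\qquad\blacksquare$

## 3. Proof of Theorem 1

Write $\gamma=\gamma_p$. Its definition is equivalent to
$$
\frac{N^{(1-p)/2}}{2(2\pi)^{p+1/2}}=\bigl((1-p)L\bigr)^{1+p/2}e^{\gamma/2}.
\tag{12}
$$
Indeed, both sides equal $\sqrt{N/(8\pi)}$ for $p=0$ and $N^{1/4}/(4\pi)$ for $p=\frac12$.

Let $y\asymp\sqrt L$ and $s=\log(1+y/\sqrt N)$, so that $t_0e^s=t_0+y/\sqrt{\alpha n}$ and $\varepsilon(s)=O(1/L)$. By Taylor's formula, up to factors $1+O(L^{3/2}/\sqrt n)$, the quantities
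$$
e^{-nw(s)},\quad nw'(s),\quad 1-e^{-2s}
\qquad\text{equal}\qquad
e^{-y^2/2},\quad y\sqrt N,\quad 2y/\sqrt N
$$
respectively. So (1) and (12) give
$$
-\log\mathbb P\Bigl(M_p\le t_0+\frac y{\sqrt{\alpha n}}\Bigr)
=\Bigl(\frac{(1-p)L}{y^2}\Bigr)^{1+p/2}e^{(\gamma-y^2)/2}\,\bigl(1+O(1/L)\bigr).
\tag{13}
$$

The event $\{X_p\le t\}$ corresponds to $y=\sqrt\gamma+t/\sqrt\gamma$. Suppose that $|t|\le\log L$. Then
$$
\frac{\gamma-y^2}2=-t+O(t^2/L),\qquad y^2=(1-p)L-(2+p)\log L+O(1+|t|).
$$
The logarithm of the right side of (13) is therefore $-t+\delta+O((1+t^2)/L)$, where
$$
\delta=\frac{(2+p)^2}{2(1-p)}\cdot\frac{\log L}L=\kappa_p\frac{\log L}{L}.
$$
In other words, $\mathbb P(X_p\le t)=G\bigl(t-\delta+O((1+t^2)/L)\bigr)$. The argument of $G$ here is $t+o(1)$ uniformly, and $0\le G'(x)\le e^{-|x|}$. The mean value theorem thus gives
$$
\mathbb P(X_p\le t)=G(t-\delta)+O(1/L)
\tag{14}
$$
uniformly for $|t|\le\log L$.

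At $t=-\log L$, both distribution functions in (14) are $O(1/L)$. At $t=\log L$, both are $1-O(1/L)$. By monotonicity, (14) holds uniformly on $\mathbb R$.

Finally, $G(t)-G(t-\delta)=\delta G'(t)+O(\delta^2)$ uniformly in $t$, and $\max G'=G'(0)=1/e$. Hence
$$
\sup_{t\in\mathbb R}|\mathbb P(X_p\le t)-G(t)|=\frac\delta e+O(1/L).\qquad\blacksquare
$$

Formula (14) also shows that the leading error is a pure shift: $X_p-\delta$ is within $O(1/\log n)$ of the Gumbel law in Kolmogorov distance. For bounded $t$ and an implicit centring, a rate of this order is stated for the Ginibre ensemble in [14].

## 4. The other theorems of Ma and Meng

This section is not needed for Theorem 1. It shows that the remaining theorems of [10] follow from the same computation.

**Deviations.** Whenever the right side of (1) tends to $0$, it is asymptotic to $\mathbb P(M_p\ge t_0e^s)$. This applies when $r=t_0e^s$ is bounded and $r-t_0\gg\sqrt{L/n}$, since then $nw(s)\gg L$. In that range,
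$$
\mathbb P(M_p\ge r)\sim
\frac{\sqrt\alpha\;t_0\,r^2\;e^{-n(V(r)-V(t_0))}\,(r/t_0)^{2n}}{(2\pi n)^{p+1/2}\,(r^2-t_0^2)\,(rV'(r)-2)^{1+p}} .
$$
For fixed $r$, this is part (1) of Theorems 2 and 3 of [10]. Part (3) follows by taking $r=t_0+d$ with $d\to0$, because then
$$
r^2-t_0^2\sim2t_0d,\qquad rV'(r)-2\sim\alpha t_0d,\qquad nw(s)=\tfrac12\alpha nd^2+O(nd^3).
$$
Part (2) comes from (13). For $y=t\sqrt\gamma$ with fixed $t>1$, the tail is asymptotic to $t^{-2-p}e^{-(t^2-1)\gamma/2}$. For $y=\sqrt\gamma+v/\sqrt\gamma$ with $1\ll v\ll L$, it is asymptotic to $e^{-v-v^2/(2\gamma)}$.

**The smallest modulus.** Suppose instead that $V\in C^3(0,\infty)$, that $rV'(r)$ is strictly increasing, and that $V'(t_1)=0<V''(t_1)$ for some $t_1>0$. Use
$$
x=\log(t_1/|z|),\qquad w(x)=V(t_1e^{-x})-V(t_1),\qquad N=nt_1^2V''(t_1).
$$
Now $w$ is strictly convex with a nondegenerate minimum at $0$, so (3)–(5) hold.

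The densities $q_k$ have the same form as before, but with $1\le k\le n$. The geometric series in Step 2 thus starts at $k=1$, and the ratio of sums there is at most $2+x^{-2}$. So (10) holds with an extra factor $e^{-2x}$. In Step 3, $R(v)$ gains the factor $e^{-2v}$, which is at most $1$ and equals $1+O(v)$. Hence
$$
-\log\mathbb P\bigl(\min_j|\sigma_j|\ge t_1e^{-s}\bigr)=\frac{\phi(s)}{(e^{2s}-1)\,nw'(s)}\bigl(1+O(\varepsilon(s))\bigr).
$$
Section 3 applies with $p=0$ and $s=-\log(1-y/\sqrt N)$, and gives the rate $2\log\log n/(e\log n)$. The deviation formulas follow by substitution as above. This recovers Theorem 4 of [10].
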